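\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathscr F}
\newcommand{\Law}{\mathscr L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{\bf Short Proofs for Approximations of McKean--Vlasov SDEs\\
with Irregular Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Bao and Huang on wellposedness and
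Euler--Maruyama particle approximation of McKean--Vlasov SDEs, where (i) the
equation is scalar and the diffusion is H\"older continuous, or (ii) the noise is
nondegenerate and the drift is H\"older continuous. In each setting one stability
lemma gives existence, uniqueness and the convergence rate. In case (ii) we use
neither Zvonkin's transformation nor any regularity theory for PDEs. All of their
bounds are recovered or improved except one, which we show to be false and replace
by a correct one.
\end{abstract}

\noindent AMS subject classification: 65C30, 65C35, 60H10.\\
Keywords: McKean--Vlasov SDE, Euler--Maruyama scheme, H\"older continuity,
regularization by noise.

\section{Introduction and Main Results}

A McKean--Vlasov SDE is usually simulated by replacing the law of the solution with
the empirical measure of $N$ particles and then discretizing time; see
\cite{CD,SZ} for background. Bao and Huang \cite{BH} obtained strong rates for this
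procedure under H\"older conditions, extending the results of \cite{BHY,GR} for
standard SDEs. They first construct the solution and a continuous time interacting
particle system, and then estimate the particle error and the time error
separately. For a H\"older diffusion they use the Yamada--Watanabe approximation
\cite{YW}. For a H\"older drift they use Zvonkin's transformation \cite{Zv}, which
rests on second derivative estimates for a Kolmogorov equation. The same two tools
are used in recent work on related equations, e.g.\ \cite{MT,ZL}. In this paper we
prove the three main theorems of \cite{BH} more directly. All references to
\cite{BH} are to the arXiv version.

We first fix the notation. Let $\mathscr P_p(\R^d)$ be the set of probability
measures with finite $p$-th moment, $\W_p$ the Wasserstein distance on it, and
$\Law_\xi$ the law of $\xi$. We work on a filtered probability space
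$(\Omega,\F,(\F_t),\PP)$ satisfying the usual conditions, and write $\|\cdot\|_q$
for the norm of $L^q(\Omega)$, $\E_s=\E(\,\cdot\,|\F_s)$, and
$Z_t^*=\sup_{s\le t}|Z_s|$. The horizon $T>0$ is arbitrary and fixed. The stepsize
is $\delta\in(0,\e^{-1})$, and $t_\delta=\lfloor t/\delta\rfloor\delta$. Constants
$C,c>0$ may depend on $T$, the coefficients and the initial law, but never on $N$
or $\delta$.

Consider the equation
\begin{equation}\label{MV}
\dd X_t=b(X_t,\mu_t)\dd t+\sigma(X_t)\dd W_t,\qquad \mu_t=\Law_{X_t},\qquad X_0=\xi,
\end{equation}
on $\R^d$, where $W$ is a $d$-dimensional $(\F_t)$-Brownian motion and $\xi$ is
$\F_0$-measurable.

\begin{defn}\label{def}
A strong solution is a continuous adapted process which satisfies \eqref{MV} and
$\int_0^t\E(|b(X_s,\mu_s)|+|\sigma(X_s)|^2)\dd s<\infty$ for all $t\ge0$.
\end{defn}

In the first setting $d=1$, and for some $K>0$, all $x,y\in\R$ and all
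$\mu,\nu\in\mathscr P_1(\R)$ we assume the following.
\begin{enumerate}
\item[{\bf(H1)}] $b=b_1+b_2$, the map $b_1(\cdot,\mu)$ is non-increasing, and for
some $\beta\in(0,1]$,
\begin{align*}
|b_1(x,\mu)-b_1(y,\nu)|&\le K\{|x-y|^\beta+\W_1(\mu,\nu)\},\\
|b_2(x,\mu)-b_2(y,\nu)|&\le K\{|x-y|+\W_1(\mu,\nu)\}.
\end{align*}
\item[{\bf(H2)}] $|\sigma(x)-\sigma(y)|\le K|x-y|^\alpha$ for some
$\alpha\in[\frac12,1]$.
\end{enumerate}

Our first statement is \cite[Theorem 1.2]{BH}.

\begin{thm}\label{T1}
Assume {\bf(H1)}, {\bf(H2)} and $\Law_\xi\in\mathscr P_p(\R)$ with $p\ge2$. Then
\eqref{MV} has a unique strong solution, and
$\E(X_T^*)^p\le C(1+\E|\xi|^p)$ with $C$ independent of $\xi$.
\end{thm}

Let $(\xi^i,W^i)_{1\le i\le N}$ be independent copies of $(\xi,W)$, and let $X^i$
solve \eqref{MV} with the data $(\xi^i,W^i)$. The Euler--Maruyama (EM) particle
scheme is
\begin{equation}\label{EM}
\dd X_t^{\delta,i,N}=b(X_{t_\delta}^{\delta,i,N},\hat\mu_{t_\delta}^{\delta,N})\dd t
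+\sigma(X_{t_\delta}^{\delta,i,N})\dd W_t^i,\qquad X_0^{\delta,i,N}=\xi^i,
\end{equation}
where $\hat\mu_t^{\delta,N}$ is the empirical measure of
$(X_t^{\delta,j,N})_{j\le N}$. Let $\tilde\mu_t^N$ be the empirical measure of
$(X_t^j)_{j\le N}$, and set
\[
\mathcal E_q=\max_{i\le N}\E\Big(\sup_{t\le T}|X_t^i-X_t^{\delta,i,N}|^q\Big),\qquad
\omega_N=\sup_{t\le T}\|\W_1(\tilde\mu_t^N,\mu_t)\|_2 .
\]
Under {\bf(H2)}, put $\eps_\delta=1/\ln\frac1\delta$ if $\alpha=\frac12$, and
$\eps_\delta=\delta^{\alpha-1/2}$ if $\alpha>\frac12$.

\begin{thm}\label{T2}
Assume {\bf(H1)}, {\bf(H2)} and $\Law_\xi\in\mathscr P_p(\R)$ with $p>2$. Let
$r=N^{-1/2}+\delta^{\beta/2}+\eps_\delta$. Then
\begin{equation}\label{rate}
\mathcal E_1\le Cr\ln(\e+1/r),\qquad \mathcal E_2\le Cr,\qquad\text{and}\qquad
\mathcal E_2\le Cr^2\ \text{ if }\alpha=1 .
\end{equation}
\end{thm}

For comparison, \cite[Theorem 1.3]{BH} assumes $p>4$ and states the following
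bounds, up to a constant:
\[
\begin{array}{c|l|l}
 &\quad\mathcal E_1&\quad\mathcal E_2\\ \hline
\alpha=\frac12&N^{-1/8}+(\ln\frac1\delta)^{-1/2}&N^{-1/4}+(\ln\frac1\delta)^{-1}\\[2pt]
\frac12<\alpha<1&N^{-(2\alpha-1)/4}+\delta^{(2\alpha-1)^2/2}+\delta^{\beta(2\alpha-1)/2}
 &N^{-1/4}+\delta^{2\alpha-1}+\delta^\beta\quad(\star)\\[2pt]
\alpha=1&N^{-1/4}+\delta^{1/2}+\delta^{\beta/2}&N^{-1/4}+\delta+\delta^\beta
\end{array}
\]
Every entry other than $(\star)$ follows from \eqref{rate}. For the first column,
use $r\ln(\e+1/r)\le Cr^\theta$ with $\theta=\frac12$ and $\theta=2\alpha-1$ in the
first two rows, and $\mathcal E_1\le\mathcal E_2^{1/2}$ in the third. In place of
$(\star)$ we obtain $N^{-1/2}+\delta^{\alpha-1/2}+\delta^{\beta/2}$. This is also
the order in $\delta$ that the argument of \cite{BH} delivers, because the last
estimate in the proof of Lemma 3.3 there contains the first moment of the error,
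not its square. The entry $(\star)$ itself is false.

\begin{prp}\label{P}
Let $b=0$, $T=1$ and $\alpha\in(\frac12,1)$. There exist $\sigma$ satisfying
{\bf(H2)} and a bounded $\xi$ such that $\mathcal E_2$ does not depend on $N$ and
$\mathcal E_2\ge\delta^{1/2+o(1)}$ along $\delta=2^{-n^2}$, $n\to\infty$. Hence
$(\star)$ fails for $\beta=1$ and every $\alpha\in(\frac34,1)$.
\end{prp}

We do not decide whether $(\star)$ holds when $\alpha\le\frac34$.

In the second setting $d\ge1$ is arbitrary, and the assumptions are as follows.
\begin{enumerate}
\item[{\bf(A1)}] $\sigma$ is Lipschitz and invertible, and
$\|b\|_\infty+\|\sigma\|_\infty+\|\sigma^{-1}\|_\infty<\infty$.
\item[{\bf(A2)}] For some $K>0$ and $\alpha\in(0,1]$, all $x,y\in\R^d$ and all
$\mu,\nu\in\mathscr P_1(\R^d)$,
\[
|b(x,\mu)-b(y,\nu)|\le K\{|x-y|^\alpha+\W_1(\mu,\nu)\}.
\]
\end{enumerate}
The next result contains \cite[Theorem 1.4]{BH}, where $\sigma$ is in addition of
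class $C^1$.

\begin{thm}\label{T3}
Assume {\bf(A1)}, {\bf(A2)} and $\Law_\xi\in\mathscr P_2(\R^d)$. Then \eqref{MV} has
a unique strong solution, and $\mathcal E_2\le C(\omega_N^2+\delta^\alpha)$. In
particular, if $\Law_\xi\in\mathscr P_p(\R^d)$ with $p>4$, then
\begin{equation}\label{rate2}
\mathcal E_2\le C(\kappa_N+\delta^\alpha),\qquad
\kappa_N:=\begin{cases}
N^{-1/2},&d<4,\\
N^{-1/2}\ln(1+N),&d=4,\\
N^{-2/d},&d>4.
\end{cases}
\end{equation}
\end{thm}

Apart from textbook stochastic calculus, we quote a single result. It concerns
i.i.d.\ samples, serves only to deduce \eqref{rate2}, and plays the same role in
\cite{BH}. If $p>4$ and $\mu^N$ is the empirical measure of $N$ independent samples
from $\mu\in\mathscr P_p(\R^d)$, then
\begin{equation}\label{FG}
\E\W_2(\mu^N,\mu)^2\le C\kappa_N,
\end{equation}
where $C$ depends only on $d$, $p$ and an upper bound for the $p$-th moment of
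$\mu$; see \cite[Theorem 1]{FG} or \cite[Theorem 5.8]{CD}.

\begin{rem}
The proofs need no continuous time interacting system, no weak solutions and no
iteration on laws. The main change is Lemma \ref{L2}, which replaces the Kolmogorov
equation and Zvonkin's transformation by two dyadic sums.

Several ingredients come from earlier work. The test function in Lemma \ref{L1} is
an explicit variant of that of \cite{YW,GR}, and constructing a solution as a limit
of Euler schemes is classical. The scheme is compared directly with the independent
particles in \cite{KMS} for Lipschitz diffusions, and in \cite{ZL}, which is the
work closest to Theorem \ref{T2}. There a splitting scheme is shown to have
pointwise $L^1$ error $N^{-1/2}+\eps_\delta$, with lower rates for the supremum.
In Lemma \ref{L2}, freezing the diffusion coefficient over a short interval follows
\cite{FP}. The last step of that lemma is an $L^2$ case of L\^e's stochastic sewing
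lemma \cite{Le}, which we prove by a doubling argument as in \cite{PU}. Sewing
has been applied to multiplicative noise with smoother $\sigma$ in
\cite{BDG,DG,MT}. For standard SDEs with such $\sigma$, \cite{BDG,MT} reach better
rates in $\delta$ than \eqref{rate2}; we do not pursue this here.
\end{rem}

The rest of the paper is organized as follows. Section \ref{S2} proves the scalar
stability lemma and Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in
Sections \ref{S3} and \ref{S4}. Section \ref{S5} contains the counterexample and is
not used elsewhere.

\section{Proof of Theorem \ref{T1}}\label{S2}

Theorems \ref{T1} and \ref{T2} both follow from the next lemma.

\begin{lem}\label{L1}
Let $Z_t=\int_0^tB_s\dd s+\int_0^t\Sigma_s\dd W_s$ be a real It\^o process with
$\E\int_0^T(B_s^2+\Sigma_s^2)\dd s<\infty$. Let $\alpha\in[\frac12,1]$, $L>0$ and
$\rho\in[0,2]$. Suppose that $R,\Lambda\ge0$ are progressively measurable and that,
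for $t\le T$ and $q=1,2$,
\begin{align*}
\sgn(Z_t)B_t&\le R_t,& \|R_t\|_q&\le L(\|Z_t\|_q+\rho),\\
|\Sigma_t|&\le L(|Z_t|+\Lambda_t)^\alpha,& \|\Lambda_t\|_2&\le L\sqrt\delta .
\end{align*}
Then, with $r=\rho+\eps_\delta$ and $C=C(T,L,\alpha)$,
\[
\E Z_T^*\le Cr\ln(\e+1/r),\qquad \E(Z_T^*)^2\le Cr,\qquad\text{and}\qquad
\E(Z_T^*)^2\le Cr^2\ \text{ if }\alpha=1 .
\]
\end{lem}

\begin{proof}
Take $(\gamma,z_0)=(2\alpha-1,\delta^{1/2})$ if $\alpha>\frac12$, and
$(\gamma,z_0)=(\eps_\delta,\delta^{1/4})$ if $\alpha=\frac12$. The function
\[
V(z)=\int_0^{|z|}\big\{1-(1+y/\sqrt\delta)^{-\gamma}\big\}\dd y
\]
is $C^2$, with $0\le\sgn(z)V'(z)\le1$ and
$V''(z)=\gamma\delta^{\gamma/2}(|z|+\sqrt\delta)^{-1-\gamma}$. For $y\ge z_0$ the
integrand is at least $1-2^{1-2\alpha}$ in the first case and $1-\e^{-1/4}$ in the
second. Also $z_0\le C\eps_\delta$. Thus, in both cases,
\begin{equation}\label{V}
|z|\le C(V(z)+\eps_\delta),\qquad V''(z)(|z|+\sqrt\delta)^{2\alpha}\le\eps_\delta .
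\end{equation}
Since $|Z|+\Lambda\le(|Z|+\sqrt\delta)(1+\Lambda/\sqrt\delta)$, It\^o's formula gives
\[
V(Z_t)\le S_t:=\int_0^t\Big\{R_s+\tfrac12L^2\eps_\delta(1+\Lambda_s/\sqrt\delta)^2\Big\}\dd s
+\int_0^tV'(Z_s)\Sigma_s\dd W_s .
\]
So $S$ is a nonnegative submartingale and $|Z|\le C(S+\eps_\delta)$. Consequently
$\E S_t\le C\int_0^t(\E S_s+r)\dd s$, and $\E S_T\le Cr$ by Gronwall's inequality.
Together with Doob's maximal inequality, this yields
\begin{equation}\label{weak}
\sup_{t\le T}\E|Z_t|\le Cr,\qquad \PP(Z_T^*>\lambda)\le Cr/\lambda\quad(\lambda>0).
\end{equation}

Next let $M_t=\int_0^t\Sigma_s\dd W_s$. The sign of $Z$ is constant from its last
zero before $t$ up to time $t$. Integrating over that interval shows that
$Z_t^*\le\int_0^tR_s\dd s+2M_t^*$. Hence, by Doob's $L^2$ inequality,
\[
\E(Z_t^*)^2\le C\int_0^t\big\{\E Z_s^2+\rho^2+\E|Z_s|^{2\alpha}+\delta^\alpha\big\}\dd s .
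\]
If $\alpha=1$, Gronwall's inequality gives $\E(Z_T^*)^2\le Cr^2$. For general
$\alpha$ it gives $\E(Z_T^*)^2\le Cr$, because $|z|^{2\alpha}\le|z|+z^2$,
$\rho^2+\delta^\alpha\le Cr$ and \eqref{weak} holds. Finally,
\[
\E Z_T^*\le r+\int_r^{1\vee r}\frac{Cr}{\lambda}\dd\lambda+\E(Z_T^*)^2\le Cr\ln(\e+1/r).
\qedhere
\]
\end{proof}

To check the hypotheses of the lemma, note that {\bf(H1)} and {\bf(H2)} imply, with
$\Lambda=|x-x'|+|y-y'|$,
\begin{equation}\label{coef}
\begin{split}
\sgn(y-x)\{b(y',\nu)-b(x',\mu)\}&\le2K\{|y-x|+\Lambda+\Lambda^\beta+\W_1(\mu,\nu)\},\\
|\sigma(y')-\sigma(x')|&\le K(|y-x|+\Lambda)^\alpha .
\end{split}
\end{equation}
They also imply the growth bound
$|b(x,\mu)|+|\sigma(x)|\le C(1+|x|+\mu(|\cdot|))$.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Define $X^\delta$ step by step by
\[
\dd X_t^\delta=b(X_{t_\delta}^\delta,\mu_{t_\delta}^\delta)\dd t
+\sigma(X_{t_\delta}^\delta)\dd W_t,\qquad
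\mu_t^\delta=\Law_{X_t^\delta},\qquad X_0^\delta=\xi .
\]
By linear growth and the Burkholder--Davis--Gundy and Gronwall inequalities,
\begin{equation}\label{mom}
\E\sup_{t\le T}|X_t^\delta|^p\le C(1+\E|\xi|^p),\qquad
\sup_{t\le T}\|X_t^\delta-X_{t_\delta}^\delta\|_2\le C\sqrt\delta ,
\end{equation}
where the first constant does not depend on $\xi$. For $\delta'\le\delta$ put
$Z=X^\delta-X^{\delta'}$ and
$\Lambda_t=|X_t^\delta-X_{t_\delta}^\delta|+|X_t^{\delta'}-X_{t_{\delta'}}^{\delta'}|$.
Then $\W_1(\mu_{t_\delta}^\delta,\mu_{t_{\delta'}}^{\delta'})\le\E|Z_t|+\E\Lambda_t$.
By \eqref{coef}, Lemma \ref{L1} applies with $\rho=\delta^{\beta/2}$. Thus
$X^\delta$ converges in $L^2(\Omega;C([0,T]))$, as $\delta\downarrow0$, to a
continuous adapted process $X$, and
$\sup_{t\le T}\|X_{t_\delta}^\delta-X_t\|_2\to0$. By {\bf(H1)} and {\bf(H2)}, the
coefficients of the scheme converge to $b(X_t,\Law_{X_t})$ and $\sigma(X_t)$ in
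$L^2([0,T]\times\Omega)$. So $X$ solves \eqref{MV}, and Fatou's lemma gives the
moment bound.

By Definition \ref{def}, any solution satisfies $\sup_{t\le T}\E|X_t|<\infty$.
Linear growth and the usual localization then give $\E(X_T^*)^2<\infty$. The
difference of two solutions therefore satisfies the hypotheses of Lemma \ref{L1}
with $\Lambda=0$, $\rho=0$ and every $\delta$. Letting $\delta\downarrow0$ proves
uniqueness.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

We begin with two estimates that hold in both settings. By its construction, here
and in Section \ref{S4}, the solution is a measurable function of $(\xi,W)$. Hence
the $X^i$ are i.i.d.\ with marginals $\mu_t$, and the pairs
$(X^i,X^{\delta,i,N})$, $i\le N$, all have the same law. Set
\[
Z^i=X^{\delta,i,N}-X^i,\qquad
\Lambda_t^i=|X_t^{\delta,i,N}-X_{t_\delta}^{\delta,i,N}| .
\]
We have $\|\hat\mu_t^{\delta,N}(|\cdot|)\|_2\le\|X_t^{\delta,i,N}\|_2$. So, as in
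\eqref{mom}, the scheme \eqref{EM} has bounded second moments and
\begin{equation}\label{inc}
\sup_{t\le T}\|\Lambda_t^i\|_2\le C\sqrt\delta .
\end{equation}
Matching particles with the same index gives
$\W_1(\hat\mu_{t_\delta}^{\delta,N},\tilde\mu_t^N)\le\frac1N\sum_j(|Z_t^j|+\Lambda_t^j)$.
Therefore
\begin{equation}\label{emp}
\|\W_1(\hat\mu_{t_\delta}^{\delta,N},\mu_t)\|_q\le\|Z_t^i\|_q+C\sqrt\delta+\omega_N,
\qquad q=1,2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $F_t$ and $F_t^N$ be the distribution functions of $\mu_t$ and $\tilde\mu_t^N$.
On the line, $\W_1(\tilde\mu_t^N,\mu_t)=\int|F_t^N-F_t|\dd x$. As in \cite{BL},
Minkowski's inequality gives
\[
\omega_N\le N^{-1/2}\sup_{t\le T}\int_\R\sqrt{F_t(1-F_t)}\dd x\le CN^{-1/2},
\]
since $F_t(x)(1-F_t(x))\le C(1\wedge|x|^{-p})$ by Theorem \ref{T1}, and $p>2$. By
\eqref{coef}, \eqref{inc} and \eqref{emp}, Lemma \ref{L1} applies to $Z^i$ with
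$\Lambda=\Lambda^i$ and $\rho=N^{-1/2}+\delta^{\beta/2}$. Its conclusion is
\eqref{rate}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

Assume {\bf(A1)} and {\bf(A2)}. In the two lemmas below, $(\nu_t)$ is a
deterministic continuous path in $\mathscr P_1(\R^d)$, and $X$ is any continuous
adapted process such that
\[
\dd X_t=A_t\dd t+\sigma(X_t)\dd W_t,\qquad |A_t|\le\|b\|_\infty ,
\]
with $A$ progressively measurable. For a continuous adapted process $Z$ with
$Z_0=0$, set
\[
\Delta_t=b(X_t+Z_t,\nu_t)-b(X_t,\nu_t),\qquad I_{s,t}=\int_s^t\Delta_u\dd u,\qquad
[Z]_t=\sup_{0\le u<v\le t}\frac{\|Z_v-Z_u\|_2}{\sqrt{v-u}},
\]
and $[Z]_0=0$. Note that $\|Z_u\|_2\le\sqrt T\,[Z]_t$ for $u\le t\le T$. The
constants in both lemmas do not depend on $X$, $Z$ or $\nu$.

The first lemma says that, after integration in time, the H\"older drift responds
to the perturbation $Z$ in a Lipschitz way. It does not use any equation for $Z$.

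\begin{lem}\label{L2}
If $[Z]_T<\infty$, then $\|I_{s,t}\|_2\le C[Z]_t(t-s)^{(1+\alpha)/2}$ for
$0\le s<t\le T$.
\end{lem}

\begin{proof}
\emph{Step 1: Gaussian averages.} Fix $t$ and put $f=b(\cdot,\nu_t)$. The map
$a(x)=\sigma\sigma^*(x)$ is Lipschitz and takes values in a compact convex set
$\mathscr A$ of positive definite matrices. For $a\in\mathscr A$ and $h>0$, let
$p_{ha}$ be the centered Gaussian density with covariance $ha$, and let
$P_h^af=p_{ha}*f$. Since $\int\nabla^kp_{ha}=0$ for $k\ge1$,
\[
\|\nabla^kP_h^af\|_\infty\le K\int|y|^\alpha|\nabla^kp_{ha}(y)|\dd y
\le Ch^{(\alpha-k)/2},\qquad k=1,2,3 .
\]
The derivative of $P_h^af$ with respect to $a$ in a symmetric direction $m$ is
$\frac h2\operatorname{tr}(m\nabla^2P_h^af)$. By the mean value theorem, the function
\[
G_h(x,z,a):=P_h^af(x+z)-P_h^af(x)=\int_0^1(z\cdot\nabla)P_h^af(x+\theta z)\dd\theta
\]
therefore satisfies $|G_h(x,z,a)|\le Ch^{(\alpha-1)/2}|z|$ and
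\begin{equation}\label{G}
|G_h(x',z',a')-G_h(x,z,a)|\le Ch^{(\alpha-1)/2}
\Big\{|z'-z|+|z|\big(h^{-1/2}|x'-x|+|a'-a|\big)\Big\}.
\end{equation}

\emph{Step 2: the conditional mean of $\Delta_t$.} For $u<t$ put
$\Phi_u=G_{t-u}(X_u,Z_u,a(X_u))$. These variables are uniformly bounded, and
$\Phi_u\to\Delta_t$ a.s.\ as $u\uparrow t$. Let $v$ be the midpoint of $[u,t]$, let
$h=v-u=t-v$, and let $\bar X=X_u+\sigma(X_u)(W_v-W_u)$. As $P_{2h}^a=P_h^aP_h^a$,
\[
\Phi_u=\E_uG_h(\bar X,Z_u,a(X_u)),\qquad\text{while}\qquad
\Phi_v=G_h(X_v,Z_v,a(X_v)).
\]
Bounded coefficients give $\E_u|X_w-X_u|^2\le Ch$ for $w\in[u,v]$. Since $\sigma$
is Lipschitz, it follows that $\E_u|X_v-\bar X|^2\le Ch^2$. Then \eqref{G} yields
\[
|\E_u\Phi_v-\Phi_u|\le Ch^{(\alpha-1)/2}\big\{\E_u|Z_v-Z_u|+\sqrt h\,|Z_u|\big\},
\]
and hence $\|\E_u\Phi_v-\Phi_u\|_2\le C[Z]_th^{\alpha/2}$. Apply this at
$u=t-2^{-k}(t-s)$ for $k\ge0$, condition on $\F_s$, and add up. The sum telescopes,
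and we obtain
\begin{equation}\label{cond}
\|\E_s\Delta_t\|_2\le\|\Phi_s\|_2+C[Z]_t(t-s)^{\alpha/2}
\le C[Z]_t(t-s)^{(\alpha-1)/2}.
\end{equation}

\emph{Step 3: doubling.} Estimate \eqref{cond} holds for every pair of times.
Integrating it gives $\|\E_uI_{u,u+h}\|_2\le Dh^{(1+\alpha)/2}$ whenever
$u+h\le t$, where $D=C[Z]_t$. Let
$\psi(h)=h^{-1/2}\sup_{0\le u\le t-h}\|I_{u,u+h}\|_2$. For $u+2h\le t$,
\begin{align*}
\|I_{u,u+2h}\|_2^2&=\|I_{u,u+h}\|_2^2+\|I_{u+h,u+2h}\|_2^2
+2\,\E\langle I_{u,u+h},\E_{u+h}I_{u+h,u+2h}\rangle\\
&\le2h\big\{\psi(h)^2+\psi(h)Dh^{\alpha/2}\big\}.
\end{align*}
Thus $\psi(2h)\le\psi(h)+Dh^{\alpha/2}$. Since $\psi(h)\le2\|b\|_\infty\sqrt h\to0$
as $h\downarrow0$, summing over $h/2,h/4,\dots$ gives $\psi(h)\le CDh^{\alpha/2}$.
Take $h=t-s$.
\end{proof}

The second lemma is the counterpart of Lemma \ref{L1}.

\begin{lem}\label{L3}
Suppose that $Z_0=0$ and $\dd Z_t=(\Delta_t+B_t)\dd t+\Sigma_t\dd W_t$, where $B$
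and $\Sigma$ are bounded and progressively measurable, and
\[
\|B_t\|_2+\|\Sigma_t\|_2\le L(\|Z_t\|_2+\rho),\qquad t\le T,
\]
for some $L>0$ and $\rho\ge0$. Then $\E(Z_T^*)^2\le C\rho^2$, with $C$ depending on
$L$ but not on $\rho$.
\end{lem}

\begin{proof}
Boundedness gives $[Z]_T<\infty$. Let $s<t\le T$ with $t-s\le\tau\le1$. On $[s,t]$
we have $\|Z_w\|_2\le\sqrt T[Z]_s+\sqrt\tau[Z]_t$. So, by Lemma \ref{L2} and It\^o's
isometry,
\[
\|Z_v-Z_u\|_2\le C\big(\tau^{\alpha/2}[Z]_t+[Z]_s+\rho\big)\sqrt{v-u},
\qquad s\le u<v\le t .
\]
Splitting an arbitrary increment at $s$, we get
$[Z]_t\le C_0(\tau^{\alpha/2}[Z]_t+[Z]_s+\rho)$, with $C_0$ independent of $\tau$.
Fix $\tau$ such that $C_0\tau^{\alpha/2}\le\frac12$. Then
$[Z]_t\le2C_0([Z]_s+\rho)$, and $\lceil T/\tau\rceil$ iterations give
$[Z]_T\le C\rho$.

It remains to take the supremum inside the expectation. By dyadic chaining and
Lemma \ref{L2},
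\[
\Big\|\sup_{t\le T}|I_{0,t}|\Big\|_2
\le\sum_{n\ge0}\Big(\sum_{0\le k<2^n}\|I_{kT2^{-n},(k+1)T2^{-n}}\|_2^2\Big)^{1/2}
\le C\rho\sum_{n\ge0}2^{-n\alpha/2}.
\]
Since $\|B_t\|_2+\|\Sigma_t\|_2\le C\rho$, the other two terms of $Z$ are bounded by
Minkowski's and Doob's inequalities.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
\emph{Wellposedness.} Discretize only the drift:
\[
\dd Y_t^\delta=b(Y_{t_\delta}^\delta,\nu_{t_\delta}^\delta)\dd t
+\sigma(Y_t^\delta)\dd W_t,\qquad
\nu_t^\delta=\Law_{Y_t^\delta},\qquad Y_0^\delta=\xi .
\]
As $\sigma$ is Lipschitz, It\^o's existence theorem solves this equation step by
step, and $\|Y_t^\delta-Y_{t_\delta}^\delta\|_2\le C\sqrt\delta$. For
$\delta'\le\delta$, take $X=Y^{\delta'}$, $\nu=\nu^{\delta'}$ and
$Z=Y^\delta-Y^{\delta'}$. Then $\Sigma_t=\sigma(Y_t^\delta)-\sigma(Y_t^{\delta'})$ and
\[
B_t=\big\{b(Y_{t_\delta}^\delta,\nu_{t_\delta}^\delta)-b(Y_t^\delta,\nu_t^{\delta'})\big\}
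-\big\{b(Y_{t_{\delta'}}^{\delta'},\nu_{t_{\delta'}}^{\delta'})
-b(Y_t^{\delta'},\nu_t^{\delta'})\big\}.
\]
By {\bf(A2)}, Lemma \ref{L3} applies with $\rho=\delta^{\alpha/2}$. Hence $Y^\delta$
converges in $L^2(\Omega;C([0,T]))$, and the limit solves \eqref{MV} as in Section
\ref{S2}. If $X$ and $X+Z$ are two solutions, Lemma \ref{L3} applies with
$\nu_t=\Law_{X_t}$ and $\rho=0$, so $Z=0$.

\emph{Convergence rate.} Take $X=X^i$, $W=W^i$, $\nu=\mu$ and $Z=Z^i$. Then
\[
B_t=b(X_{t_\delta}^{\delta,i,N},\hat\mu_{t_\delta}^{\delta,N})-b(X_t^{\delta,i,N},\mu_t),
\qquad\Sigma_t=\sigma(X_{t_\delta}^{\delta,i,N})-\sigma(X_t^i).
\]
By {\bf(A2)}, \eqref{inc} and \eqref{emp}, Lemma \ref{L3} applies with
$\rho=\omega_N+\delta^{\alpha/2}$. This gives
$\mathcal E_2\le C(\omega_N^2+\delta^\alpha)$. If $\E|\xi|^p<\infty$ with $p>4$,
then $\sup_{t\le T}\E|X_t|^p<\infty$ because the coefficients are bounded. So
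$\omega_N^2\le C\kappa_N$ by \eqref{FG} and $\W_1\le\W_2$.
\end{proof}

\section{Proof of Proposition \ref{P}}\label{S5}

The idea is that two martingales in $[0,1]$ eventually settle at the endpoints.
Their distance is then close to $0$ or $1$, so its second moment is comparable to
its first. A H\"older coefficient allows this to happen before time $1$.

Let $\varphi(u)=(u(1-u))^+$, which is $1$-Lipschitz and bounded by $\frac14$. Let
$U$ solve $\dd U_t=\varphi(U_t)\dd\tilde W_t$, $U_0=\frac12$, for a Brownian motion
$\tilde W$. Then $U$ stays in $(0,1)$. Let $\bar U$ be its EM scheme with stepsize
$\eta$, and put $D=U-\bar U$.

\begin{lem}\label{L4}
For all sufficiently small $\eta$ and all $\tau\ge1$ in $\eta\mathbb N$,
\[
\E|D_\tau|\ge c\sqrt\eta,\qquad \E\varphi(U_\tau)+\E\varphi(\bar U_\tau)\le2\e^{-\tau/16},
\]
where $c>0$ is an absolute constant.
\end{lem}

\begin{proof}
Put $g_s=\varphi(U_s)-\varphi(U_{s_\eta})$. The integrand of the martingale $D$
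differs from $g_s$ by at most $|D_{s_\eta}|$, so
$(\int_0^1\E g_s^2\dd s)^{1/2}\le2\|D_1\|_2$. By It\^o's formula,
$g_s=\int_{s_\eta}^s(\varphi\varphi')(U_v)\dd\tilde W_v+O(\eta)$, whence
\[
\lim_{\eta\downarrow0}\frac1\eta\int_0^1\E g_s^2\dd s
=\frac12\int_0^1\E(\varphi\varphi')^2(U_s)\dd s>0 .
\]
Thus $\|D_1\|_2\ge c\sqrt\eta$. Since $\varphi$ is Lipschitz, the usual Gronwall
argument gives $\|D_1\|_4\le C\sqrt\eta$. The first claim now follows from
$\|D_1\|_2^3\le\|D_1\|_1\|D_1\|_4^2$ and $\E|D_\tau|\ge\E|D_1|$.

For $u\in[0,1]$ we have $\varphi(u+\varphi(u)w)=\varphi(u)(1+y)^+$, where
$y=(1-2u)w-\varphi(u)w^2$. Moreover,
$\sqrt{(1+y)^+}\le1+\frac y2-\frac{y^2}8+|y|^3$ for all real $y$, and
$4\varphi(u)+(1-2u)^2=1$. Taking $w=\tilde W_\eta$, we get for small $\eta$
\[
\E\sqrt{\varphi(u+\varphi(u)\tilde W_\eta)}
\le\sqrt{\varphi(u)}\,\big(1-\tfrac\eta8+C\eta^{3/2}\big)
\le\e^{-\eta/16}\sqrt{\varphi(u)} .
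\]
For $u\notin[0,1]$ all three expressions vanish. Iteration gives
$\E\sqrt{\varphi(\bar U_\tau)}\le\e^{-\tau/16}$. Letting the stepsize tend to $0$
with $\tau$ fixed gives the same bound for $U_\tau$. Finally,
$\varphi\le\sqrt\varphi$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P}]
With $\ell_n=2^{-n}$, define
\[
\sigma(x)=\sum_{n\ge1}\ell_n^\alpha\,\varphi(x/\ell_n-1),\qquad
\PP(\xi=\tfrac32\ell_n)=2^{-n},\quad n\ge1 .
\]
Each summand is $\alpha$-H\"older with constant at most $1$, and at most one summand
is nonzero at any point. So {\bf(H2)} holds with $K=2$. Since $b=0$, the particles
do not interact, and each of them is a copy of the ordinary EM scheme $X^\delta$.

Let $\delta=2^{-n^2}$, $\tau=\ell_n^{2\alpha-2}$, $\eta=\tau\delta$ and
$\tilde W_s=\sqrt\tau\,W_{s/\tau}$. Let $\Omega_0$ be the event that the $1/\delta$
grid increments of $\tilde W$ on $[0,\tau]$ all have modulus at most $1$. Then
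$\PP(\Omega_0^c)\le2\delta^{-1}\e^{-1/(2\eta)}$. On $\Omega_0$ the scheme $\bar U$
lies in $(0,1)$ at all grid times up to $\tau$. By scaling,
\[
X_1-X_1^\delta=\ell_nD_\tau\qquad\text{on }\ \Omega_0\cap\{\xi=\tfrac32\ell_n\}.
\]
For $0\le v\le u\le1$,
\[
(u-v)^2+\varphi(u)+\varphi(v)-(u-v)=2v(1-u)\ge0 .
\]
Combining this with Lemma \ref{L4} and $\|D_\tau\|_2\le\sqrt\tau$, we obtain
\[
\E(D_\tau^2\mathbf 1_{\Omega_0})\ge c\sqrt\eta-\sqrt{\tau\,\PP(\Omega_0^c)}-2\e^{-\tau/16}.
\]
Here $\tau=4^{(1-\alpha)n}$ and $\eta=\tau2^{-n^2}$, so the last two terms are
$o(\sqrt\eta)$ as $n\to\infty$. Since $\xi$ is independent of $W$, for large $n$
\[
\mathcal E_2\ge\E|X_1-X_1^\delta|^2\ge2^{-n}\ell_n^2\cdot\tfrac c2\sqrt\eta
\ge\tfrac c2\,8^{-n}\sqrt\delta=\delta^{1/2+o(1)} .
\]
If $(\star)$ held with $\beta=1$, then letting $N\to\infty$ would give
$\mathcal E_2\le C\delta^{2\alpha-1}$. This is impossible for $\alpha>\frac34$.
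\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J. Bao, X. Huang, Approximations of McKean--Vlasov SDEs with irregular
coefficients, arXiv:1905.08522. Journal version: \emph{J. Theoret. Probab.} 35
(2022), 1187--1215.

\bibitem{BHY} J. Bao, X. Huang, C. Yuan, Convergence rate of Euler--Maruyama scheme
for SDEs with H\"older--Dini continuous drifts, \emph{J. Theoret. Probab.} 32 (2019),
848--871.

\bibitem{BL} S. Bobkov, M. Ledoux, One-dimensional empirical measures, order
statistics, and Kantorovich transport distances, \emph{Mem. Amer. Math. Soc.} 261
(2019).

\bibitem{BDG} O. Butkovsky, K. Dareiotis, M. Gerencs\'er, Approximation of SDEs: a
stochastic sewing approach, \emph{Probab. Theory Related Fields} 181 (2021),
975--1034.

\bibitem{CD} R. Carmona, F. Delarue, \emph{Probabilistic Theory of Mean Field Games
with Applications I}, Springer, 2018.

\bibitem{DG} K. Dareiotis, M. Gerencs\'er, Path-by-path regularisation through
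multiplicative noise in rough, Young, and ordinary differential equations,
\emph{Ann. Probab.} 52 (2024).

\bibitem{FG} N. Fournier, A. Guillin, On the rate of convergence in Wasserstein
distance of the empirical measure, \emph{Probab. Theory Related Fields} 162 (2015),
707--738.

\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional
processes, \emph{Bernoulli} 16 (2010), 343--360.

\bibitem{GR} I. Gy\"ongy, M. R\'asonyi, A note on Euler approximations for SDEs with
H\"older continuous diffusion coefficients, \emph{Stochastic Process. Appl.} 121
(2011), 2189--2200.

\bibitem{KMS} A. Kalinin, T. Meyer-Brandis, A. Steibel, On McKean--Vlasov SDEs with
polynomial drifts for SIS epidemic models, arXiv:2604.19308.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, \emph{Electron. J.
Probab.} 25 (2020), paper no. 38.

\bibitem{MT} T. Moritoki, D. Taguchi, Strong rate of convergence for the
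Euler--Maruyama scheme of SDEs with unbounded H\"older continuous drift coefficient,
arXiv:2601.04738.

\bibitem{PU} M. Peligrad, S. Utev, A new maximal inequality and invariance principle
for stationary sequences, \emph{Ann. Probab.} 33 (2005), 798--815.

\bibitem{SZ} A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in Math.
1464, Springer, 1991, 165--251.

\bibitem{YW} T. Yamada, S. Watanabe, On the uniqueness of solutions of stochastic
differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\bibitem{ZL} Z. Zhang, G. Lan, Convergence and exponential stability of splitting
Euler method for McKean--Vlasov SDEs with superlinear drift and H\"older diffusion
terms, arXiv:2611.35374.

\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion
process that removes the drift, \emph{Math. USSR-Sb.} 22 (1974), 129--149.

\end{thebibliography}
\end{document}
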